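\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cS{{\mathcal S}}
\def\cP{{\mathcal P}}
\def\cH{{\mathcal H}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title[Representability by generalized Stieltjes transforms]
{On the representability problem for generalized Stieltjes transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stieltjes functions are characterised by the signs of their values, and Sokal asked whether generalized Stieltjes functions of some order $\alpha\ne1$ admit a similar description. We show that they do not, in the following precise sense. A condition on values and derivatives at a bounded number of points, necessary for order $\alpha$ and sufficient for order $\beta$, exists if and only if $\alpha\le1\le\beta$. For every $\alpha\neq1$, the best $k$-point conditions detect negativity of the representing density exactly down to size $\exp(-(2\pi+o(1))\sqrt k)$. We also rule out a wide class of criteria with arbitrary quantifiers, and determine all analytic Hirschman--Widder kernels that admit a finite-point criterion.
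\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the problem of recognising a generalized Stieltjes function without knowing its representing measure. For $\alpha>0$ and a real measure $\mu$ on $[0,\infty)$ with $\int(1+t)^{-\alpha}|\mu|(dt)<\infty$, put
\[
S_\alpha[\mu](z)=\int_0^\infty\frac{\mu(dt)}{(z+t)^\alpha},\qquad z\in\Omega:=\C\setminus(-\infty,0].
\]
The functions $a+S_\alpha[\mu]$ with $a\ge0$ and $\mu\ge0$ form the class $\cS_\alpha$ of \emph{generalized Stieltjes functions} of order $\alpha$. These classes increase with $\alpha$ and consist of completely monotone functions. They lie in the space $\cH$ of functions analytic in $\Omega$ and real on $(0,\infty)$.

Much of the usefulness of $\cS_1$ comes from the following theorem of Krein, see \cite[Theorem 11]{KP}.

\begin{theorem}\label{krein}
A function $f\in\cH$ belongs to $\cS_1$ if and only if $f(z)\ge0$ for $z>0$ and $\im f(z)\le0$ for $\im z>0$.
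\end{theorem}

For general $\alpha$, Sokal \cite{So} characterised $\cS_\alpha$ by inequalities involving derivatives of all orders; see also \cite{KoP}. He asked whether Theorem \ref{krein} has an analogue for some, or all, $\alpha\ne1$. Two natural candidates are known to fail. For $\alpha=2$, an example of Gomilko, recorded by Karp and Prilepkina \cite[Section 3]{KP}, shows that it is not enough to impose the sign condition in the sector $0<\arg z<\pi/\alpha$. Gomilko and Tomilov \cite[Section 6]{GT} proved that it is not enough to confine the values of $f\in\cS_1$ to the sector $|\arg w|\le\pi\alpha$ when $\alpha$ is near $1/n$, $n\ge2$. They also found sufficient conditions of geometric type, such as $f(z^\alpha)\in\cS_\alpha$ for $f\in\cS_1$ and $\alpha<1$, and left Sokal's problem open.

We treat all candidates of this kind at once. By the \emph{data} of $f$ at $z_1,\dots,z_k\in\Omega$ we mean its values there, where a point repeated $m$ times contributes $f,f',\dots,f^{(m-1)}$. A \emph{$k$-point condition} requires that, for every $k$-tuple, the data belong to a set depending on the tuple. No assumption is made on these sets. Sector conditions, univalence, differential inequalities of bounded order and positivity of Pick matrices of bounded size are all of this form. The strongest $k$-point condition satisfied throughout $\cS_\alpha$ defines the class
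\begin{align*}
\cS_\alpha^{[k]}:=\{f\in\cH:\ &\text{for all }z_1,\dots,z_k\in\Omega\text{ there is }g\in\cS_\alpha\\
&\text{with the same data as }f\text{ at }z_1,\dots,z_k\}.
\end{align*}
Theorem \ref{krein} gives $\cS_1^{[1]}=\cS_1$, and Sokal's characterisation gives $\bigcap_k\cS_\alpha^{[k]}=\cS_\alpha$. We prove in Theorem \ref{main} that
\begin{equation}\label{dich}
\cS_\alpha^{[k]}\subset\cS_\beta\ \text{ for some }k\qquad\Longleftrightarrow\qquad\alpha\le1\le\beta.
\end{equation}
Thus no order other than $1$ has a finite-point characterisation. Allowing a loss in the order gives nothing beyond the consequences of Theorem \ref{krein}. For $\alpha>1$, a necessary finite-point condition cannot even imply complete monotonicity.

Next we measure how much $k$ points can see. Let $v_\alpha=2\sum_{n\ge0}(n+\alpha/2)^{-2}$. The function
\begin{equation}\label{heps}
h_\epsilon(z)=z^{-\alpha/2}\bigl(\log^2z+v_\alpha-\epsilon\bigr)
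\end{equation}
belongs to $\cS_\alpha$ exactly when $\epsilon\le0$. We show in Theorem \ref{rate} that, for every $\alpha\ne1$,
\begin{equation}\label{law}
\sup\{\epsilon:h_\epsilon\in\cS_\alpha^{[k]}\}=e^{-(2\pi+o(1))\sqrt k},\qquad k\to\infty,
\end{equation}
and that this family is the worst case among densities of the same smoothness. So one elementary family defeats every finite-point condition. At the same time, suitable complex points are far more efficient than Sokal's inequalities, whose resolution is of order $1/k$. The form of \eqref{law} recalls the theorems of Newman \cite{Ne} and Stahl \cite{St} on rational approximation, and our proof uses tools from that area.

Geometric criteria may also involve limits, boundary values or alternating quantifiers. Theorem \ref{logic} excludes all those that can be written in first-order terms using power functions and restricted analytic functions. Finally, we explain why order $1$ is exceptional. Generalized Stieltjes transforms are convolution transforms in the sense of Hirschman and Widder \cite{HW}. By Theorem \ref{kernels}, such a transform with an analytic kernel has a finite-point criterion precisely when its inversion function is an exponential polynomial.

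\section{Notation, preliminaries and duality}\label{prelim}

We identify absolutely continuous measures with their densities, write $\mathrm B$ for the beta function, and set $\widehat\phi(\xi)=\int_\R e^{-i\xi y}\phi(y)\,dy$. An \emph{exponential polynomial} is a finite sum $\sum p_j(s)e^{w_js}$ with polynomials $p_j$ and $w_j\in\C$. The letters $c,C$ denote positive constants which may depend on $\alpha$ and on parameters fixed during a proof.

We use two standard facts. First, the function $a+S_\alpha[\mu]$ determines $a$ and the real measure $\mu$, see \cite[Section 2]{GT}. Second, by \cite[Theorem 3]{KP}, for $\beta>\alpha$ one has
\begin{equation}\label{lift}
S_\alpha[m]=\frac{S_\beta[I_{\beta-\alpha}m]}{\mathrm B(\alpha,\beta-\alpha)},\qquad I_\rho m(\tau):=\int_0^\tau(\tau-t)^{\rho-1}m(t)\,dt.
\end{equation}

As in \cite{HW}, we pass to logarithmic variables. To $f\in\cH$ we associate
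\[
F(x)=e^{\alpha x/2}f(e^x),\qquad x\in\Pi:=\{|\im x|<\pi\}.
\]
The data of $f$ and of $F$ at corresponding points determine each other linearly. For a real measurable function $u$ on $\R$ of polynomial growth, let
\[
f_u:=S_\alpha[t^{\alpha/2-1}u(\log t)].
\]
Then $f_u\in\cS_\alpha$ if and only if $u\ge0$ almost everywhere. The function associated to $f_u$ is $G*u$, where
\begin{equation}\label{G}
G(x)=G_\alpha(x):=\Bigl(2\cosh\frac x2\Bigr)^{-\alpha},\qquad
\widehat G(\xi)=\frac{|\Gamma(\alpha/2+i\xi)|^2}{\Gamma(\alpha)}.
\end{equation}
For $a>0$, Stirling's formula gives
\begin{equation}\label{stirling}
|\Gamma(a+i\xi)|^2=2\pi\xi^{2a-1}e^{-\pi\xi}\Bigl(1+\frac{a(a-\frac12)(a-1)}{3\xi^2}+O(\xi^{-3})\Bigr),\qquad\xi\to+\infty.
\end{equation}

A \emph{test of length $k$} is a functional
\[
L(f)=\re\sum_j\sum_{l<m_j}c_{jl}F^{(l)}(w_j),\qquad c_{jl}\in\C,\quad w_j\in\Pi,\quad\sum_jm_j\le k.
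\]
Since $F(\bar w)=\overline{F(w)}$, we may assume that $\im w_j\ge0$. The \emph{kernel} $\phi(y)$ of $L$ is its value at $F=G(\cdot-y)$. It is real analytic and decays exponentially, and $L(f_u)=\int u\phi$. Moreover,
\begin{equation}\label{symbol}
\frac{\widehat\phi(\xi)}{\widehat G(\xi)}=\sum_j\bigl(p_j(\xi)e^{-iw_j\xi}+q_j(\xi)e^{-i\bar w_j\xi}\bigr),
\end{equation}
where $p_j=\frac12\sum_lc_{jl}(-i\xi)^l$ and $q_j=\frac12\sum_l\bar c_{jl}(-i\xi)^l$. The functions $\xi^le^{-iw\xi}$ are linearly independent, so $\phi=0$ only if $L=0$ on $\cH$.

We call $L$ \emph{positive} if $\phi$ is a probability density. The set of kernels of positive tests of length $k$ is denoted by $\cP_k$. It is nonempty and invariant under translations.

\begin{lemma}\label{dual}
If $f\in\cS_\alpha^{[k]}$, then $L(f)\ge0$ for every positive test $L$ of length $k$. Conversely, if $f\in\cH$ and $L(f)>0$ for every such test, then $f\in\cS_\alpha^{[k]}$.
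\end{lemma}

\begin{proof}
The function associated to $g\in\cS_\alpha$ has the form $ae^{\alpha x/2}+be^{-\alpha x/2}+G*\nu$ with $a,b,\nu\ge0$. As $y\to\pm\infty$, we have $e^{\alpha|y|/2}G(x-y)\to e^{\pm\alpha x/2}$ locally uniformly in $\Pi$. Hence positive tests are nonnegative on $\cS_\alpha$, and the first claim follows.

Suppose that the data of $f$ at some $k$-tuple lie outside the convex cone of data of functions from $\cS_\alpha$. Separation in the finite-dimensional space of data of functions from $\cH$ gives a nonzero test $L$ with $L\ge0$ on $\cS_\alpha$ and $L(f)\le0$. Its kernel is nonnegative and nonzero, so a positive multiple of $L$ is a positive test. This proves the second claim.
\end{proof}

The next lemma adapts the familiar closure argument for exponential sums, cf. \cite[Chapter VI]{Br}.

\begin{lemma}\label{limit}
Let $k$ be fixed, and let $\phi_n\in\cP_k$ converge vaguely to a measure $\sigma$. Then $\widehat\sigma/\widehat G$ is a finite sum $\sum p_j(\xi)e^{-iw_j\xi}$ with polynomials $p_j$ and $w_j\in\overline\Pi$.
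\end{lemma}

\begin{proof}
By \eqref{symbol}, we have $Q_n(i\,d/d\xi)(\widehat\phi_n/\widehat G)=0$ for a nonzero polynomial $Q_n$ of degree at most $2k$ with all zeros in $\Pi$. Normalise its largest coefficient to have modulus $1$. Along a subsequence $Q_n\to Q\ne0$, and the zeros of $Q$ lie in $\overline\Pi$ by Hurwitz's theorem. Since $\widehat\phi_n\to\widehat\sigma$ as distributions and $1/\widehat G$ is smooth, $Q(i\,d/d\xi)(\widehat\sigma/\widehat G)=0$.
\end{proof}

\section{Finite-point conditions and Sokal's problem}\label{orders}

In this section we establish \eqref{dich}.

\begin{theorem}\label{main}
Let $0<\alpha\le\beta$. There exists $k$ with $\cS_\alpha^{[k]}\subset\cS_\beta$ if and only if $\alpha\le1\le\beta$. If $\alpha>1$, then every $\cS_\alpha^{[k]}$ contains a function which is not completely monotone.
\end{theorem}

If $\alpha\le1\le\beta$, then $\cS_\alpha^{[1]}\subset\cS_1^{[1]}=\cS_1\subset\cS_\beta$. The two remaining cases need different arguments.

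\subsection{The order $\alpha$ is greater than one}

Here we use the fact that a test turns the kernel $(z+t)^{-1}$ into a rational function of $t$.

\begin{proposition}\label{large}
Let $\alpha>1$ and $k\in\N$. For all sufficiently small $\epsilon>0$, the function
\[
f(z)=\int_3^4\frac{dt}{z+t}-\epsilon\int_1^2\frac{dt}{(z+t)^\alpha}
\]
belongs to $\cS_\alpha^{[k]}$ and is not completely monotone.
\end{proposition}

\begin{proof}
The function $f$ is the Laplace transform of
\[
\int_3^4e^{-tx}\,dt-\frac{\epsilon x^{\alpha-1}}{\Gamma(\alpha)}\int_1^2e^{-tx}\,dt,
\]
which is negative for large $x$. So $f$ is not completely monotone.

Let $L$ be a positive test using the data at $z_1,\dots,z_k\in\Omega$, and let $\phi$ be its kernel. Put
\[
\rho(s)=L\bigl((\cdot+s)^{-\alpha}\bigr)=s^{-\alpha/2}\phi(\log s),\qquad A=\int_1^2\rho(s)\,ds.
\]
Then $\rho\ge0$, and $A>0$ by analyticity. Applying $L$ to the identity
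\[
\frac1{z+t}=(\alpha-1)\int_t^\infty\frac{(s-t)^{\alpha-2}\,ds}{(z+s)^\alpha},
\]
we see that $r(t):=L((\cdot+t)^{-1})$ is nonnegative on $[0,\infty)$. We also get $r\ge cA$ on $[0,1/2]$, with $c$ depending only on $\alpha$.

Now $r=p/q$, where $q(t)=\prod_j|t+z_j|^2$ and $p$ is a real polynomial of degree at most $2k$. By equivalence of norms, there is $C_k$ such that
\[
\max_{[0,4]}|P|\le C_k\max_{[0,1/2]}|P|\qquad\text{and}\qquad\max_{[0,4]}|P|\le C_k\int_3^4|P|
\]
for all polynomials $P$ of degree at most $2k$. Let $t_0$ maximise $q$ on $[0,1/2]$. Then
\[
cA\le\frac{p(t_0)}{q(t_0)}\le C_k\int_3^4\frac{p(t)}{q(t_0)}\,dt\le C_k^2\int_3^4r(t)\,dt.
\]
Hence $L(f)\ge(cC_k^{-2}-\epsilon)A$, and Lemma \ref{dual} applies for $\epsilon<cC_k^{-2}$.
\end{proof}

\subsection{Both orders are less than one}

For $\alpha<1$, put
\[
K(y)=e^{\alpha y/2}(1-e^y)^{-\alpha}\quad(y<0),\qquad K(y)=0\quad(y\ge0).
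\]
If $m(t)=t^{\alpha/2-1}u(\log t)$, then
\begin{equation}\label{Ku}
\int_\R u(y)K(y-x)\,dy=e^{\alpha x/2}I_{1-\alpha}m(e^x).
\end{equation}
By \eqref{lift}, the translates of $K$ test only membership in $\cS_1$. The next lemma shows that they generate all one-sided limits of positive tests of bounded length.

\begin{lemma}\label{onesided}
Let $0<\alpha<1$, and let $\sigma$ be a vague limit of elements of $\cP_k$. If $\sigma$ is supported in $(-\infty,0]$, then its density is a finite sum $\sum c_jK(y-x_j)$ with $c_j>0$ and $x_j\le0$.
\end{lemma}

\begin{proof}
The function $M(s)=\int e^{sy}\sigma(dy)$ is bounded and continuous for $\re s\ge0$ and analytic for $\re s>0$. By Lemma \ref{limit} and \eqref{G},
\[
\frac{M(s)}{\Gamma(\alpha/2+s)\Gamma(\alpha/2-s)}=P(s):=\sum_jp_j(s)e^{w_js}
\]
on the imaginary axis, with distinct $w_j\in\overline\Pi$. By boundary uniqueness the identity holds for $\re s\ge0$. In particular, $P(\alpha/2+n)=0$ for $n=0,1,\dots$.

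The sequences $(n^l\zeta^n)_{n\ge0}$ with $l\ge0$ and $\zeta\ne0$ are linearly independent. So the terms of $P(\alpha/2+n)$ with a common value of $e^{w_j}$ cancel among themselves. Two distinct points of $\overline\Pi$ have the same exponential only if they are $x\pm i\pi$ with $x\in\R$. It follows that $P$ is $\sin\pi(s-\alpha/2)$ times an exponential polynomial with real exponents. By the reflection formula,
\[
M(s)=\frac{\Gamma(1-\alpha)\Gamma(\alpha/2+s)}{\Gamma(1-\alpha/2+s)}\sum_jc_j(s)e^{x_js},
\]
with distinct real $x_j$ and nonzero polynomials $c_j$.

The first factor equals $\int e^{sy}K(y)\,dy$, and its modulus is comparable to $|s|^{\alpha-1}$ as $s\to\pm i\infty$. The sum is therefore $o(|s|)$ on the imaginary axis. A nonzero trigonometric polynomial does not tend to zero, so all $c_j$ are constants. Thus $\sigma$ has density $\sum c_jK(y-x_j)$. As $y\uparrow x_j$, the $j$-th term is unbounded while the others stay bounded. This forces $c_j>0$ and $x_j\le0$.
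\end{proof}

\begin{proposition}\label{small}
If $0<\alpha\le\beta<1$, then $\cS_\alpha^{[k]}\not\subset\cS_\beta$ for every $k$.
\end{proposition}

\begin{proof}
Increasing $\beta$, we may assume that $\alpha<\beta$. Fix $\gamma\in(\beta-\alpha,1-\alpha)$ and a nonzero continuous function $b$ supported in $[0,1]$ with $0\le b\le1$. For $\delta\in(0,1/4)$ let
\[
m(t)=t^{\alpha/2-1}-\delta^{-\gamma}b\bigl((t-1/2)/\delta\bigr).
\]
Then
\begin{align*}
I_{1-\alpha}m(\tau)&\ge\mathrm B(\alpha/2,1-\alpha)\tau^{-\alpha/2}-\frac{\delta^{1-\alpha-\gamma}}{1-\alpha},\\
I_{\beta-\alpha}m(1/2+\delta)&\le C-c\,\delta^{\beta-\alpha-\gamma}.
\end{align*}
Fix $\delta$ so small that $I_{1-\alpha}m>0$ on $(0,1]$ and $I_{\beta-\alpha}m(1/2+\delta)<0$.

Write $m(t)=t^{\alpha/2-1}u(\log t)$. Then $u=1-v$, where $v$ is continuous and has compact support. Put $u_n=u+n\mathbf 1_{(0,\infty)}$. By \eqref{lift}, the density of order $\beta$ of $f_{u_n}$ is a positive multiple of $I_{\beta-\alpha}m$ on $(0,1)$. This function is continuous there and takes a negative value, so $f_{u_n}\notin\cS_\beta$ for all $n$.

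Suppose that no $f_{u_n}$ belongs to $\cS_\alpha^{[k]}$. Lemma \ref{dual} gives $\phi_n\in\cP_k$ with $\int u_n\phi_n\le0$, that is,
\[
1+n\int_0^\infty\phi_n\le\int_\R v\phi_n.
\]
A subsequence converges vaguely to a measure $\sigma$ of mass at most $1$. The inequality shows that $\sigma$ is supported in $(-\infty,0]$ and that $\int v\,d\sigma\ge1$. So $\sigma\ne0$ and $\int u\,d\sigma\le0$. But Lemma \ref{onesided} and \eqref{Ku} give $\int u\,d\sigma>0$, a contradiction.
\end{proof}

Propositions \ref{large} and \ref{small} complete the proof of Theorem \ref{main}.

\section{Sharp estimates for the resolution of $k$-point conditions}\label{sharp}

In this section we prove \eqref{law}. Define
\[
\epsilon_k:=\inf\Bigl\{\int_\R y^2\phi(y)\,dy:\ \phi\in\cP_k\Bigr\}.
\]
By translation invariance, the infimum may be restricted to densities of mean zero.

\begin{theorem}\label{rate}
Let $\alpha>0$, $\alpha\ne1$, and let $h_\epsilon$ be given by \eqref{heps}.
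\begin{itemize}
\item[(i)] One has $h_\epsilon\in\cS_\alpha^{[k]}\setminus\cS_\alpha$ for $0<\epsilon<\epsilon_k$, and $h_\epsilon\notin\cS_\alpha^{[k]}$ for $\epsilon>\epsilon_k$.
\item[(ii)] If $u\in C^2(\R)$, $|u''|\le2$ and $f_u\in\cS_\alpha^{[k]}$, then $u\ge-\epsilon_k$. This bound is optimal.
\item[(iii)] All $\epsilon_k$ are positive, and $\displaystyle\lim_{k\to\infty}k^{-1/2}\log\epsilon_k=-2\pi$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
By \eqref{G}, the even density $G/\widehat G(0)$ has variance $v_\alpha$. Hence $\widehat G(0)h_\epsilon=f_u$ with $u(y)=y^2-\epsilon$, and (i) follows from Lemma \ref{dual}. If $u$ is as in (ii) and $\phi\in\cP_k$ has mean zero, then
\[
0\le\int u(x+y)\phi(y)\,dy\le u(x)+\int y^2\phi(y)\,dy,\qquad x\in\R.
\]
This gives the bound in (ii), and (i) shows its optimality.
\end{proof}

Since $\epsilon_k$ is nonincreasing, (iii) follows from Propositions \ref{lower} and \ref{upper} below.

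\subsection{The lower bound}

If $\phi$ has small variance, then the exponential polynomial \eqref{symbol} is close to $1/\widehat G$. We bound the error from below by a dimension count for a definite Hankel form, as is customary in rational approximation \cite{Pe}.

We need the following consequence of the interpolation theorem of Seip and Wallst\'en \cite{SW}. For every $b>2\pi$, the functions
\[
e_{m,\omega}(y)=e^{-(y-m)^2/2+i\omega y},\qquad(m,\omega)\in\Z\times b\Z,
\]
form a Riesz sequence in $L^2(\R)$. In particular,
\begin{equation}\label{riesz}
\Bigl\|\sum a_{m,\omega}e_{m,\omega}\Bigr\|_2^2\ge c\sum|a_{m,\omega}|^2.
\end{equation}

\begin{lemma}\label{packet}
Let $M,\omega\in\R$. The function $\lambda^{1-\alpha-i\omega}e^{-(\log\lambda+M)^2}$, $\re\lambda>0$, is the Laplace transform of a function $\theta$ such that, for every real $\gamma$,
\[
\int_0^\infty\xi^\gamma|\theta(\xi)|\,d\xi\le C(1+|\omega|)^{C}e^{(\gamma+\alpha-1)M+\pi|\omega|/2},\qquad C=C(\alpha,\gamma).
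\]
\end{lemma}

\begin{proof}
The substitution $\lambda\mapsto e^M\lambda$ reduces the claim to $M=0$. The Mellin transform of the given function is then $\sqrt\pi\,e^{(s+1-\alpha-i\omega)^2/4}$. So we may take
\[
\theta(\xi)=\frac{\sqrt\pi}{2\pi i}\int_{\re s=a}e^{(s+1-\alpha-i\omega)^2/4}\,\frac{\xi^{s-1}}{\Gamma(s)}\,ds,\qquad a>0.
\]
The line of integration can be moved to any real $a$. Since $|\Gamma(a+i\tau)|^{-1}\le C_a(1+|\tau|)^{|a|+1}e^{\pi|\tau|/2}$, we get
\[
|\theta(\xi)|\le C_a(1+|\omega|)^{|a|+1}e^{\pi|\omega|/2}\xi^{a-1}.
\]
Use $a=1-\gamma$ for $\xi\le1$ and $a=-1-\gamma$ for $\xi>1$.
\end{proof}

Put $W(\xi)=e^{-\pi\xi}/\widehat G(\xi)$. By \eqref{stirling}, $W(\xi)\le C(1+\xi)^{1-\alpha}$ for $\xi\ge0$.

\begin{lemma}\label{cauchy}
Let $\chi$ be a function on $(0,\infty)$ with finite absolute moments of all nonnegative orders. If its Laplace transform $X$ vanishes at $0$ and $2\pi$, then for every $\alpha>0$,
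\[
\int_0^\infty\chi(\xi)W(\xi)\,d\xi=\frac{\alpha-1}{2\pi}\int_0^{2\pi}\Bigl(2\sin\frac\lambda2\Bigr)^{\alpha-2}X(\lambda)\,d\lambda.
\]
\end{lemma}

\begin{proof}
For $\alpha>1$ this follows from Fubini's theorem and Cauchy's beta integral
\[
\int_0^{2\pi}\Bigl(2\sin\frac\lambda2\Bigr)^{\alpha-2}e^{-\lambda\xi}\,d\lambda=\frac{2\pi\Gamma(\alpha-1)e^{-\pi\xi}}{\Gamma(\alpha/2+i\xi)\Gamma(\alpha/2-i\xi)}.
\]
The function $X$ is smooth on $[0,2\pi]$ and vanishes at the endpoints. So, with $\chi$ fixed, both sides of the claimed identity are analytic in $\re\alpha>0$.
\end{proof}

\begin{proposition}\label{lower}
Let $\alpha\ne1$ and $b>2\pi$. Then $\epsilon_k\ge k^{-C}e^{-b\sqrt k}$ for all large $k$.
\end{proposition}

\begin{proof}
Let $\phi\in\cP_k$ have mean zero and variance $V$, so that $|1-\widehat\phi(\xi)|\le V\xi^2/2$. All constants below depend only on $\alpha$ and $b$. By \eqref{symbol},
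\begin{equation}\label{split}
W(\xi)\widehat\phi(\xi)=\sum_jp_j(\xi)e^{-\lambda_j\xi}+\sum_jq_j(\xi)e^{-\lambda_j'\xi},
\end{equation}
where $\lambda_j=\pi+iw_j$ and $\lambda_j'=\pi+i\bar w_j$. Here $\re\lambda_j>0$ and $\re\lambda_j'\ge\pi$. We construct a function $\chi$ orthogonal to every term of \eqref{split}.

First we treat the exponents $\lambda_j$. Let
\[
\mathcal T=\{(m,\omega)\in\Z\times b\Z:\ m\ge2\log k,\ \ 2m+\pi|\omega|\le b\sqrt k\}.
\]
Counting by area gives $|\mathcal T|=(b/2\pi+o(1))k$, which exceeds $k$ for large $k$. Hence there is $v=\sum_{\mathcal T}a_{m,\omega}e_{m,\omega}$ with $\sum|a_{m,\omega}|^2=1$ such that
\[
g(\lambda):=\lambda^{(1-\alpha)/2}v(-\log\lambda)
\]
vanishes to order at least $m_j$ at each $\lambda_j$. By the Cauchy--Schwarz inequality,
\[
\int_{-\infty}^{\log k}|v|^2\le|\mathcal T|\int_{\log k}^\infty e^{-y^2}\,dy\to0,\qquad k\to\infty.
\]
So \eqref{riesz} yields, for large $k$,
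\begin{equation}\label{mass}
\int_0^{1/k}\lambda^{\alpha-2}|g(\lambda)|^2\,d\lambda=\int_{\log k}^\infty|v(y)|^2\,dy\ge c.
\end{equation}

Write $g^*(\lambda)=\overline{g(\bar\lambda)}$. The product $gg^*$ is a linear combination of the functions of Lemma \ref{packet}. Each pair $(m,\omega),(m',\omega')\in\mathcal T$ contributes one with parameters $M=(m+m')/2\ge0$ and $\omega-\omega'$, and
\[
2M+\pi|\omega-\omega'|/2\le b\sqrt k.
\]
Its coefficient is $a_{m,\omega}\bar a_{m',\omega'}e^{-(m-m')^2/4}$, and the moduli of these coefficients sum to at most $|\mathcal T|$. Apply the lemma with $\gamma=3-\alpha$, and also with $\gamma=0$ if $\alpha<3$. It shows that $gg^*$ is the Laplace transform of a function $\theta$ having all moments and satisfying
\begin{equation}\label{theta}
\int_0^\infty(1+\xi)^{3-\alpha}|\theta(\xi)|\,d\xi\le k^Ce^{b\sqrt k}.
\end{equation}

Next we treat the exponents $\lambda_j'$. Put
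\[
B(\lambda)=\frac{2\pi-\lambda}{2\pi+\lambda}\prod_j\Bigl(\frac{\lambda_j'-\lambda}{\overline{\lambda_j'}+\lambda}\Bigr)^{m_j},\qquad H(\lambda)=\frac{B(\lambda)B^*(\lambda)}{1+\lambda}.
\]
There are at most $k+1$ factors in $B$. Let $\rho=(\pi+1/k)/(\pi-1/k)$. Each factor has modulus at most $\rho$ for $\re\lambda\ge-1/k$, and at least $1/\rho$ on $[0,1/k]$. Therefore $H\ge0$ on $(0,\infty)$, $H\ge c$ on $[0,1/k]$, and $|H(\lambda)|\le C/|1+\lambda|$ for $\re\lambda\ge-1/k$. By the Paley--Wiener theorem, $H$ is the Laplace transform of a function $\eta$ with $\|e^{\xi/k}\eta\|_2\le C$. In particular,
\begin{equation}\label{eta}
\int_0^\infty(1+\xi)^3|\eta(\xi)|\,d\xi\le Ck^{7/2}.
\end{equation}

Now let $\chi=\theta*\eta$. Its Laplace transform $X=gg^*H$ vanishes to order at least $m_j$ at $\lambda_j$ and $\lambda_j'$, so $\int\chi W\widehat\phi=0$. Using \eqref{theta}, \eqref{eta} and the inequality $(1+\xi+\xi')^{3-\alpha}\le(1+\xi)^{3-\alpha}(1+\xi')^3$, we obtain
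\[
\Bigl|\int_0^\infty\chi W\Bigr|=\Bigl|\int_0^\infty\chi W(1-\widehat\phi)\Bigr|\le CV\int_0^\infty(1+\xi)^{3-\alpha}|\chi(\xi)|\,d\xi\le Vk^Ce^{b\sqrt k}.
\]
On the other hand, $X\ge0$ on $[0,2\pi]$ and $X(0)=X(2\pi)=0$. Lemma \ref{cauchy} and \eqref{mass} give $|\int\chi W|\ge c|\alpha-1|$. Comparing the two bounds proves the claim.
\end{proof}

\subsection{The upper bound}

We construct positive tests whose points all lie on the unit circle of the $z$-plane. They come from discretising an integral by a rational Gauss rule, in the spirit of optimal quadrature in Hardy spaces \cite{An}.

We use Ganelius' lemma \cite{Ga}, in the form of \cite[Lemma 1]{JH}; see also \cite{TOS}. For $0<r<1$ and every large $N$ there are $a_1,\dots,a_N>0$ such that
\begin{equation}\label{gan}
\max_{0\le x\le1}x^r|B_N(x)|\le C_re^{-\pi\sqrt{rN}},\qquad B_N(x):=\prod_{j=1}^N\frac{x-a_j}{x+a_j}.
\end{equation}

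\begin{lemma}\label{quad}
Let $\nu$ be a finite positive measure with infinite support in $[x_0,1]$, where $x_0>0$. There are $N+1$ points $x_j\in[x_0,1]$ and weights $\nu_j>0$ such that
\[
\Bigl|\int h\,d\nu-\sum_j\nu_jh(x_j)\Bigr|\le C\|h\|_\infty\log(e/x_0)\int B_N^2\,d\nu
\]
for every bounded analytic function $h$ in the right half-plane. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $q(x)=\prod(x+a_j)$. Gaussian quadrature for the measure $q^{-2}\nu$ gives a rule with $N+1$ points and positive weights that is exact on all $p/q^2$ with $\deg p\le2N$. In particular, it is exact on $B_N^2$. By Cauchy's formula,
\[
h(x)=\frac{1+x}{2\pi}\int_\R\frac{h(i\omega)\,d\omega}{(1+i\omega)(x-i\omega)}.
\]
Insert the factor $1-B_N^2(x)/B_N^2(i\omega)$ into the integrand, and call the result $h_0(x)$. Then $h_0=p/q^2$ with $\deg p\le2N$. Since $|B_N(i\omega)|=1$,
\[
|h(x)-h_0(x)|\le C\|h\|_\infty B_N^2(x)\log(e/x),\qquad0<x\le1.
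\]
It remains to estimate the integral and the quadrature sum of $h-h_0$ separately.
\end{proof}

\begin{lemma}\label{approx}
Fix $\kappa>1$. For all large $R$ there is a function
\[
\psi(t)=\re\sum_{j=0}^Nc_j(\lambda_j+it)^{-\alpha}+\re\sum_{j=0}^2d_j(1+it)^{-\alpha-j}+p(t)
\]
such that
\[
\tfrac12\le(1+|t|)^3\psi(t)\le\tfrac32,\qquad-R\le t\le R.
\]
Here $N=\lceil\kappa^3\pi^{-2}\log^2R\rceil$, $\lambda_j>0$, $c_j,d_j\in\R$, and $p$ is a real polynomial of degree $O(\log R)$.
\end{lemma}

\begin{proof}
Write $\tau=1+|t|$ and $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\pi/(2\kappa)\}$. For $0<a<\min(1,\alpha)$ define
\[
m(\lambda)=\frac1{2\pi i}\int_{\re s=a}\frac{\Gamma(\alpha)\Gamma(3-s)}{2\Gamma(\alpha-s)\cos(\pi s/2)}\,\lambda^{\alpha-1-s}\,ds.
\]
The fraction is $O(|s|^{3-\alpha}e^{-\pi|\im s|/2})$ at infinity in vertical strips. So $m$ is analytic for $\re\lambda>0$, and it is real on $(0,\infty)$. The only pole in $-1<\re s<3$ is a simple one at $s=1$. Moving the line to $\re s=-1/2$ and to $\re s=2$, we find that
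\begin{equation}\label{mbound}
|m(\lambda)|\le C\min\bigl(|\lambda|^{\alpha-1/2},|\lambda|^{\alpha-2}\bigr),\qquad\lambda\in\Sigma.
\end{equation}
For $t\ne0$ and $0<\re s<\alpha$,
\[
\int_0^\infty\lambda^{\alpha-1-s}\,\re(\lambda+it)^{-\alpha}\,d\lambda=\mathrm B(s,\alpha-s)\cos(\pi s/2)|t|^{-s}.
\]
The Mellin transform of $(1+t)^{-3}$ is $\Gamma(s)\Gamma(3-s)/2$. By Fubini's theorem, and by continuity at $t=0$,
\begin{equation}\label{repr}
\tau^{-3}=\re\int_0^\infty m(\lambda)(\lambda+it)^{-\alpha}\,d\lambda,\qquad t\in\R.
\end{equation}

The integral over $(2R,\infty)$ in \eqref{repr} is analytic in the complex disc $|t|\le3R/2$, and bounded there uniformly in $R$. On $[-R,R]$ it is approximated to within $R^{-4}$ by a Taylor polynomial of degree $O(\log R)$. We let $p$ be the real part of this polynomial.

Let $J\le3$ be the least nonnegative integer with $\alpha+J\ge3$, and put
\[
T_t(\lambda)=\sum_{j<J}\binom{-\alpha}{j}\frac{(\lambda-1)^j}{(1+it)^{\alpha+j}},\qquad
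\Phi_t(\lambda)=m(\lambda)\bigl((\lambda+it)^{-\alpha}-T_t(\lambda)\bigr).
\]
The real part of $\int_0^{2R}mT_t\,d\lambda$ has the form of the second sum in $\psi$. So it remains to approximate $\int_0^{2R}\Phi_t\,d\lambda$. We claim that
\begin{equation}\label{Phi}
|\Phi_t(\lambda)|\le C\bigl(|\lambda|+|\lambda|^{-1/2}\bigr)\tau^{-3},\qquad\lambda\in\Sigma,\quad t\in\R.
\end{equation}
We use \eqref{mbound} and the inequality $|\lambda+it|\ge c(|\lambda|+|t|)$ on $\Sigma$. If $|\lambda|\ge\tau$, then
\[
|\Phi_t(\lambda)|\le C|\lambda|^{-2}+C|\lambda|\tau^{-3}\sum_{j<J}(|\lambda|/\tau)^{\alpha+j-3}\le C|\lambda|\tau^{-3}.
\]
If $|\lambda|\le\tau$ and $|t|\ge1$, Taylor's formula on the segment $[1,\lambda]$ gives
\[
|\Phi_t(\lambda)|\le C|m(\lambda)|(1+|\lambda|)^J\tau^{-\alpha-J},
\]
which suffices since $\alpha+J\ge3$. Finally, if $|\lambda|\le\tau\le2$, then $|\Phi_t(\lambda)|\le C|m(\lambda)||\lambda|^{-\alpha}\le C|\lambda|^{-1/2}$. This proves \eqref{Phi}.

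By \eqref{Phi} we can fix $\delta>0$, independent of $R$ and $t$, with $\int_0^{2\delta}|\Phi_t|\,d\lambda\le\tau^{-3}/4$. The map
\[
x=\Bigl(\frac{\lambda-\delta}{2R}\Bigr)^\kappa
\]
takes the interior of $\delta+\Sigma$ onto the right half-plane. There $h(x):=\Phi_t(\lambda)/\lambda$ is bounded by $C\tau^{-3}$. Let $\nu$ be the image of the measure $\lambda\,d\lambda$ on $[2\delta,2R]$, and take $r=1/\kappa$ in \eqref{gan}. Our choice of $N$ gives
\[
B_N^2(x)\le CR^{2-2\kappa}\lambda^{-2},\qquad2\delta\le\lambda\le2R.
\]
Lemma \ref{quad} with $x_0=(\delta/2R)^\kappa$ therefore approximates $\int_{2\delta}^{2R}\Phi_t\,d\lambda$ with error at most $C\tau^{-3}R^{2-2\kappa}\log^2R$. The points and weights do not depend on $t$, so the real part of the quadrature sum has the required form. For large $R$ and $|t|\le R$, the three errors add up to at most $\tau^{-3}/2$.
\end{proof}

\begin{proposition}\label{upper}
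For every $\kappa>1$ and all large $k$, one has $\epsilon_k\le C\sqrt k\,e^{-2\pi\sqrt k/\kappa^2}$.
\end{proposition}

\begin{proof}
Let $\log R=\pi\sqrt k/\kappa^2$, take $\psi$ from Lemma \ref{approx}, and put
\[
\phi(y)=G(y)\,\psi\bigl(R\tanh(y/2)\bigr).
\]
For $0<\vartheta<\pi$,
\[
G(i\vartheta-y)=G(y)\Bigl(\sin\frac\vartheta2\Bigr)^{-\alpha}\Bigl(\cot\frac\vartheta2-i\tanh\frac y2\Bigr)^{-\alpha}.
\]
So the first sum in $\psi$ contributes the kernel of a test with $N+1$ simple points $i\vartheta_j$, where $\cot(\vartheta_j/2)=\lambda_j/R$. Differentiation in $\vartheta$ shows that the second sum needs one triple point. Further, $G^{(l)}(-y)/G(y)$ is a polynomial of degree exactly $l$ in $\tanh(y/2)$. So $p$ needs the point $0$ with multiplicity $O(\log R)$.

Thus $\phi$ is the kernel of a test of length $k/\kappa+O(\sqrt k)$, which is at most $k$ for large $k$. By Lemma \ref{approx},
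\[
\phi>0,\qquad\int_\R\phi\ge cR^{-1},\qquad\int_\R y^2\phi\le CR^{-3}\log R.
\]
Normalising $\phi$ gives $\epsilon_k\le CR^{-2}\log R$.
\end{proof}

\begin{remark}
Sokal's inequality with indices $n,j$ in \cite[Theorem 2]{So} is a test of length $n+j+1$. Up to translation and normalisation, its kernel is $e^{(j+\alpha/2)y}(1+e^y)^{-n-j-\alpha}$, whose variance exceeds $4/(n+j+\alpha)$. These inequalities therefore need about $4/\epsilon$ derivatives to reject $h_\epsilon$. By Theorem \ref{rate}, the least number of complex points that can reject it is asymptotic to $\log^2(1/\epsilon)/(4\pi^2)$.
\end{remark}

\section{Criteria with arbitrary quantifiers}

We now consider a second meaning of a geometric criterion. Let $\R_{\rm an}^\R$ be the ordered field of reals expanded by all restricted analytic functions and all power functions $x^r$, $r\in\R$. A \emph{first-order condition} on $f\in\cH$ is a sentence in this language, with real parameters and additional symbols for $\re f$ and $\im f$. Such sentences can refer to derivatives, limits at $0$ and $\infty$, boundary values, and convexity or starlikeness of $f(\Omega)$. They can also use principal complex powers, since the argument of a complex number ranges over a bounded interval.

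Miller proved that $\R_{\rm an}^\R$ is o-minimal and polynomially bounded \cite{M1}. By \cite{M2}, a function of $\epsilon$ definable in it either vanishes for small $\epsilon>0$ or is asymptotic to $a\epsilon^r$, $a\neq0$, as $\epsilon\to0+$. In particular, it cannot grow logarithmically.

\begin{theorem}\label{logic}
The class $\cS_\alpha$ is characterised within $\cH$ by a first-order condition if and only if $\alpha=1$.
\end{theorem}

\begin{proof}
For $\alpha=1$ use Theorem \ref{krein}. Otherwise let $\gamma=\alpha-1$ if $\alpha>1$, and $\gamma=\alpha+1$ if $\alpha<1$. For $0<\epsilon<1$ put
\[
F_\epsilon(x)=G_\gamma\Bigl(\frac{x+i(\pi-\epsilon)}2\Bigr)+G_\gamma\Bigl(\frac{x-i(\pi-\epsilon)}2\Bigr),\qquad x\in\Pi.
\]
The functions
\[
g_{M,\epsilon}(z)=z^{-\alpha/2}\bigl(M\widehat G_\alpha(0)-F_\epsilon(\log z)\bigr),\qquad M\in\R,
\]
belong to $\cH$. They form a definable family, because the two terms of $F_\epsilon(\log z)$ are $(\zeta z^{1/4}+\bar\zeta z^{-1/4})^{-\gamma}$ with $\zeta=e^{\pm i(\pi-\epsilon)/4}$.

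We have $F_\epsilon=G_\alpha*u_\epsilon$, where
\[
\widehat u_\epsilon(\xi)=4\cosh\bigl((\pi-\epsilon)\xi\bigr)\,\widehat G_\gamma(2\xi)/\widehat G_\alpha(\xi)
\]
is even, positive and integrable. So $u_\epsilon$ is real and continuous and has its maximum at $0$. Hence $g_{M,\epsilon}\in\cS_\alpha$ if and only if $M\ge u_\epsilon(0)$. A first-order characterisation of $\cS_\alpha$ would thus make $\epsilon\mapsto u_\epsilon(0)$ definable.

By \eqref{stirling}, for $\xi\ge1$ and uniformly in $\epsilon$,
\[
\widehat u_\epsilon(\xi)=\pi A\,\xi^{\gamma-\alpha}e^{-\epsilon\xi}\bigl(1+a\xi^{-2}+O(\xi^{-3})\bigr),
\]
where $A>0$ and $a$ depend only on $\alpha$. If $\alpha>1$, this gives $u_\epsilon(0)\sim A\log(1/\epsilon)$. If $\alpha<1$, then $a=\alpha(\alpha-1)(3-\alpha)/32\ne0$, and
\[
u_\epsilon(0)-A\epsilon^{-2}\sim aA\log(1/\epsilon).
\]
In both cases we have a definable function of logarithmic growth, which is impossible.
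\end{proof}

\section{Finite-point criteria for Hirschman--Widder transforms}

We finish by placing Theorem \ref{krein} in the general theory of \cite{HW}. Let
\[
E(s)=e^{-as^2+bs}\prod_n(1-s/a_n)e^{s/a_n},\qquad a\ge0,\quad b,a_n\in\R,\quad\sum_na_n^{-2}<\infty.
\]
Let $d$ be the supremum of those $r$ for which $e^{r|\xi|}/E(i\xi)$ is bounded on $\R$, and assume that $d>0$. In this section $G$ denotes the probability density with $\widehat G(\xi)=1/E(i\xi)$, and $\Pi=\{|\im x|<d\}$. Then $G$ is analytic in $\Pi$ and decays exponentially in every smaller strip.

We say that $G$ has a \emph{finite-point criterion} if there is $k$ with the following property. Whenever $u\in L^\infty(\R)$ is real and, at each $k$-tuple in $\Pi$, $G*u$ has the same data as some $G*v$ with $0\le v\in L^\infty(\R)$, one has $u\ge0$.

\begin{theorem}\label{kernels}
The kernel $G$ has a finite-point criterion if and only if $E$ is an exponential polynomial.
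\end{theorem}

\begin{proof}
Suppose that the criterion holds with some $k$, and define tests and their kernels as in Section \ref{prelim}. The function $\min(y^2,1)-1/n$ is negative near $0$. The separation argument of Lemma \ref{dual} therefore gives $\phi_n\in\cP_k$ with $\int\min(y^2,1)\phi_n\le1/n$. So $\phi_n$ converges to the unit mass at $0$. The proof of Lemma \ref{limit} applies unchanged, and shows that $1/\widehat G$ is an exponential polynomial.

Conversely, let $E(s)=\sum p_j(s)e^{w_js}$ with distinct $w_j$ and $p_j\neq0$, and let $r=\max|\im w_j|$. Since $E$ is real on $\R$,
\[
E(i\xi)=\xi^le^{r\xi}(T(\xi)+o(1)),\qquad\xi\to+\infty,
\]
for some $l\ge0$ and a nonzero trigonometric polynomial $T$. By almost periodicity, $|T|\ge c$ somewhere in each interval of a fixed length. The product formula shows that $|E(i\xi)|$ is even and increases with $|\xi|$. Hence $|E(i\xi)|\ge ce^{r|\xi|}$, and $r\le d$.

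We now use the classical inversion operators $E(\rho D)$, $0<\rho<1$, where $D=d/dx$. For real $x$, the expression
\[
E(\rho D)F(x)=\sum_jp_j(\rho D)F(x+\rho w_j)
\]
depends only on the data of $F$ at $k=\sum(1+\deg p_j)$ points of $\Pi$. The function $K_\rho=E(\rho D)G$ has Fourier transform $E(i\rho\xi)/E(i\xi)$. This is a characteristic function, because
\[
\frac{1-\rho s/a_n}{1-s/a_n}=\rho+\frac{1-\rho}{1-s/a_n}.
\]
So the $K_\rho$ are probability densities, and they converge to the unit mass at $0$ as $\rho\to1$. If $G*u$ has the interpolation property above, then $K_\rho*u=E(\rho D)(G*u)\ge0$ on $\R$. Letting $\rho\to1$ gives $u\ge0$.
\end{proof}

\begin{example}
For the generalized Stieltjes transform, $E(s)$ is a multiple of $1/(\Gamma(\alpha/2+s)\Gamma(\alpha/2-s))$, and $E(i\xi)\sim c\,\xi^{1-\alpha}e^{\pi\xi}$. An exponential polynomial can behave in this way only if $1-\alpha$ is a nonnegative integer. This singles out $\alpha=1$, where $E(s)=\cos\pi s$. On the other hand, the iterated Stieltjes transforms, for which $E(s)=\cos^n\pi s$, all have finite-point criteria.
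\end{example}

\section{Final remarks}

\subsection{} Sokal's question does not specify what counts as an analogue of Theorem \ref{krein}. We have answered it in the negative for finite-point conditions and for first-order conditions. Our results do not exclude criteria that use an unbounded number of points or derivatives, as in \cite{So}. Nor do they exclude criteria that integrate $f$ along curves, as Sumner's inversion formula \cite{Su} does.

\subsection{} Two questions remain. The limit in Theorem \ref{rate}(iii) is the same for all $\alpha\ne1$, while $\epsilon_k=0$ for $\alpha=1$. We do not know the next term in the asymptotics of $\log\epsilon_k$, or how it depends on $\alpha$. We also do not know whether Theorem \ref{logic} remains true when the unrestricted exponential function is added to the language.

\begin{thebibliography}{99}

\bibitem{An} J.-E. Andersson, \emph{Optimal quadrature of $H^p$ functions}, Math. Z. \textbf{172} (1980), 55--62.

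\bibitem{Br} D. Braess, \emph{Nonlinear Approximation Theory}, Springer, Berlin, 1986.

\bibitem{Ga} T. Ganelius, \emph{Rational approximation in the complex plane and on the line}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{2} (1976), 129--145.

\bibitem{GT} A. Gomilko and Yu. Tomilov, \emph{On the theory of generalized Stieltjes transforms}, arXiv:2210.03474.

\bibitem{HW} I. I. Hirschman and D. V. Widder, \emph{The Convolution Transform}, Princeton University Press, Princeton, 1955.

\bibitem{JH} A. P. Jang and S. Haber, \emph{Numerical indefinite integration of functions with singularities}, Math. Comp. \textbf{70} (2001), 205--221.

\bibitem{KP} D. Karp and E. Prilepkina, \emph{Generalized Stieltjes transforms: basic aspects}, arXiv:1111.4271.

\bibitem{KoP} S. Koumandos and H. L. Pedersen, \emph{On generalized Stieltjes functions}, arXiv:1706.00606.

\bibitem{M1} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic \textbf{68} (1994), 79--94.

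\bibitem{M2} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. \textbf{122} (1994), 257--259.

\bibitem{Ne} D. J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J. \textbf{11} (1964), 11--14.

\bibitem{Pe} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{SW} K. Seip and R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\bibitem{So} A. D. Sokal, \emph{Real-variables characterization of generalized Stieltjes functions}, Expo. Math. \textbf{28} (2010), 179--185.

\bibitem{St} H. Stahl, \emph{Best uniform rational approximation of $x^\alpha$ on $[0,1]$}, Acta Math. \textbf{190} (2003), 241--306.

\bibitem{Su} D. B. Sumner, \emph{An inversion formula for the generalized Stieltjes transform}, Bull. Amer. Math. Soc. \textbf{55} (1949), 174--183.

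\bibitem{TOS} K. Tanaka, T. Okayama and M. Sugihara, \emph{An optimal approximation formula for functions with singularities}, arXiv:1610.06844.

\end{thebibliography}

\end{document}
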